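# Elongation-insensitive design for entanglement-ready quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum networks need entangled photon sources that can be made without selecting or tuning each emitter. Quantum dots (QDs) qualify only if their exciton fine-structure-splitting (FSS) is small. The FSS grows in proportion to the elongation of a dot, so growth schemes have concentrated on making dots rounder. Here we show theoretically that the proportionality itself can be removed. Within the effective-mass theory of long-range exchange, we prove that a central crater of suitable radius makes the FSS cubic in the elongation, whatever its direction. Such a radius exists for all carrier masses, confinement energies, Coulomb strengths and dot thicknesses. We also solve one thin-dot design explicitly. At the aspect ratio of 0.91 reported for droplet epitaxy on InP (001), its shape-induced FSS is more than 80 times smaller than that of a crater-free dot of equal size and oscillator strength. The reduction remains above 8 when the crater parameter is off by about 10%. No experiment is reported, and atomistic contributions to the FSS lie outside the model.

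---

The biexciton cascade of a quantum dot emits polarisation-entangled photon pairs when the two bright excitons are nearly degenerate [1]. This is hard to achieve at 1550 nm on the (001) substrates used for optical cavities. Skiba-Szymanska et al. [2] replaced Stranski-Krastanow growth by droplet epitaxy, which raised the mean in-plane aspect ratio of InAs/InP dots from 0.53 to 0.91. The mean FSS fell from 176 to 42 µeV, still far above the natural linewidth.

Later work has improved the symmetry further. Splittings of about 2 µeV have been reported for optimised InP-based dots [3], and values below 9.2 µeV for selected dots on nanopyramids [4]. A residual FSS can be cancelled with two external fields [5] or compensated after emission [6,7], but the settings must be matched to each dot.

Cancellation within an asymmetric dot is also known. The FSS changes sign with emission energy in InAs/GaAs [8]. Calculations find vanishing FSS in type-II dots with a suitable cap [9], in strongly elongated InAs/InP dots [10], and in droplet-epitaxy dots above etch pits [11]. These are the closest precedents for our approach. They concern particular asymmetric geometries, whereas elongation varies from dot to dot across a wafer. We are not aware of an earlier design that removes the first-order dependence on elongation.

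Here we obtain such a design from the radial profile of the dot alone. We first prove that it exists for an interacting exciton, and then give an explicit example with error bounds.

We use the standard envelope description of long-range exchange [12,13], to first order in the exchange interaction and with ħ = 1. Let Ψ(**r**ₑ,**r**ₕ) be the in-plane ground state of an electron and a heavy hole, and let ρ(**r**) = Ψ(**r**,**r**). The product of their vertical envelopes is χ(z), any fixed nonzero function in L¹∩L². For a dot with mirror axes x and y, the FSS is a material constant times |Z|, where

$$Z=\int\frac{d^2q}{(2\pi)^2}|\hat\rho(\mathbf q)|^2\,g(q)\,\frac{q_y^2-q_x^2}{q^2},\qquad g(q)=\int\frac{dq_z}{2\pi}\frac{|\hat\chi(q_z)|^2q^2}{q^2+q_z^2}.\tag{1}$$

Positive Z means that the x-polarised exciton lies lower. For a thin dot, g is proportional to q. We write the aspect ratio as (1−η)/(1+η) and call η the elongation. An aspect ratio of 0.91 corresponds to η = 0.0471.

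Consider a displaced-parabola confinement [14] of rim radius R, stretched along x:

$$H=\sum_{i=e,h}\left[-\frac{\nabla_i^2}{2m_i}+\frac{m_i\omega_i^2}{2}\big(|D^{-1}\mathbf r_i|-R\big)^2\right]+w(|\mathbf r_e-\mathbf r_h|),\qquad D=\frac{\mathrm{diag}(1+\eta,\,1-\eta)}{\sqrt{1-\eta^2}}.\tag{2}$$

Here w(d) = −α/√(d²+a²) is the Coulomb attraction, softened by the thickness. The case R = 0 is the usual parabolic dot. The unstretched structure is round, so x may be any direction on the wafer. A rotation by 90° reverses both η and Z, and therefore

$$Z=\sigma(R)\,\eta+O(\eta^3).\tag{3}$$

Our first result, proved in Appendix A, holds for all positive mₑ, mₕ, ωₑ, ωₕ, α and a, and for every χ. The slope σ is continuous in R, and

$$\sigma(0)>0,\qquad \sigma(R)\to-\infty\ \text{ as }R\to\infty.\tag{4}$$

**Hence there is a rim radius R\* > 0 at which the FSS is O(η³).** Conversely, no choice of material parameters gives this property to a crater-free parabolic dot.

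The sign reversal has a simple origin. A hill-shaped exciton stretches with its dot, which favours polarisation along the long axis. In a ring, stretching widens the rim at the two ends of the long axis, and the exciton gathers there. The rim runs across the long axis at those points, so the orthogonal polarisation is favoured. At R\* the two effects balance.

Our second result is quantitative. We take a thin dot in the strong-confinement limit, where Ψ is a product of single-carrier states. Lengths are in units of ℓ, and each carrier has the following potential, in units of ħ²/2mᵢℓ²:

$$U=(1-\eta)^2x^2+(1+\eta)^2y^2+\frac{4(1-Q)}{b+r^2},\qquad Q=(1-\eta)x^2+(1+\eta)y^2.\tag{5}$$

This is an elliptical parabolic dot with a smooth central barrier, which represents the crater and is set by b > 0. The positive function ψ = (b+r²)e^{−Q/2} satisfies (−∇²+U)ψ = 2ψ, so it is the exact ground state for every |η| < 1. The barrier disappears as b → ∞. Appendix B shows that the linear term of the FSS is proportional to

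$$F_1(b)=b^4+3b^3+\tfrac{33}{8}b^2+\tfrac{21}{16}b-\tfrac{231}{256}.\tag{6}$$

This polynomial has one positive root b\*, with 0.310 < b\* < 0.311. The root depends on neither the material nor ℓ.

We compare with a crater-free parabolic dot that has the same η, the same oscillator strength and the same root-mean-square radius before stretching. For b = b\* and 0 < η ≤ 0.05,

$$\frac{\mathrm{FSS}_{\rm crater}}{\mathrm{FSS}_{\rm parabolic}}\le 3.7\,\eta^2+830\,\eta^4.\tag{7}$$

Table 1 gives the resulting bounds. The improvement does not come from rounding the exciton. To first order, its anisotropy ⟨x²−y²⟩/⟨r²⟩ is 1.9η in the cratered dot, compared with η in the parabolic one.

| Confinement | Relative FSS | Scaled to 42 µeV |
|---|---|---|
| No crater | 1 | 42 µeV |
| 0.28 ≤ b ≤ 0.34 | < 0.12 | < 5.1 µeV |
| b = b\* | < 0.0124 | < 0.53 µeV |

Table 1: Bounds on the shape-induced FSS at aspect ratio 0.91. The last column is an illustration. It assumes a parabolic dot whose entire splitting is long-range exchange and equals the mean value in [2].

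The required structure is a shallow-ring or volcano shape of ordinary size. For ℓ = 10 nm and a mass of 0.04m₀, the rim radius is 14 nm and the barrier rises about 120 meV above the potential minimum. The elongation of the barrier at its centre is about a tenth of that of the outer flank. Equations (5) and (2) therefore cover both a nearly round crater and a crater that stretches with the dot. Rings have been grown by droplet epitaxy [15] and on InP [16,17]. The prediction to test is that the polarisation of the lower exciton turns by 90° as the crater opens, with a minimum of the FSS in between. Thin rings would overshoot the balance, consistent with the large splittings seen for crescent-shaped states [18].

The design has limits. First, it cancels one mode of elongation. An elliptical distortion with a different radial dependence still contributes linearly. Other angular harmonics, such as an off-centre crater, enter only at second order by symmetry.

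Second, Eq. (1) omits band mixing, piezoelectric fields and alloy disorder. Further terms linear in η can be absorbed by retuning b. The slope relative to the parabolic dot runs from −1.17 as b → 0 to +1 as b → ∞, so a zero survives any added slope that is continuous in b and stays a fixed margin below 1 in magnitude. Terms independent of η are not removed, although the intrinsic lattice term is predicted to be much smaller in InAs/InP than in InAs/GaAs [19]. Whether grown samples will beat the best measured splittings [3,4] remains an experimental question.

In summary, small shape-induced FSS does not require a round dot. A crater of the right size changes the dependence on elongation from linear to cubic, for any material parameters within the model. In the solvable design, the elongation already achieved by droplet epitaxy leaves less than 1/80 of the usual splitting. Crater size is thus a new growth parameter for entangled light sources, and it can be combined with further improvements in symmetry.

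**Appendix A: Reversal of the splitting by a crater.**

Below, c and C are positive constants independent of R and of small η, and o(1) refers to R → ∞. Write Γu(**r**) = u(**r**,**r**) and Z = ⟨ρ,Tρ⟩, where T is the Fourier multiplier in Eq. (1). The function g is positive and increasing, with g ≤ C and g ≤ Cq.

*Regularity.* At η = 0, let K be the kinetic energy and V the total confinement. Since ∇ᵢ²V ≤ 2mᵢωᵢ², integration by parts gives 2Re⟨Ku,Vu⟩ ≥ −(ωₑ²+ωₕ²)‖u‖². The interaction w is bounded. Together with the Sobolev trace and interpolation inequalities, this gives

$$\|u\|_{H^2}\le C(\|Hu\|+\|u\|),\qquad \|\Gamma u\|\le C\|u\|_{H^{3/2}}\le C\|u\|^{1/4}\|u\|_{H^2}^{3/4}.\tag{8}$$

In the coordinates D⁻¹**r**ᵢ the confinement is round, and η appears only in K, w and T. The multiplier is analytic in η, with bounds independent of R. The Hamiltonian is an analytic family on a fixed domain, with a simple ground state [20]. By Eq. (8), Z is analytic in η and σ is continuous in R.

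*The parabolic dot.* Take R = 0 and small η > 0, in the original coordinates. The spring constants along x and y carry the factors kₓ = (1−η)/(1+η) and k_y = 1/kₓ, so k_y − kₓ ≥ 4η.

Put X = (xₑ,xₕ) and Y = (yₑ,yₕ). Call a function *elongated* if it is a superposition, with positive weights, of Gaussians exp(−X·AX − Y·A′Y) whose matrices satisfy A′ ≥ A > 0.

Let H₀ = H − w. The operator exp(−tH₀) maps each such Gaussian to a positive multiple of another, with

$$X\cdot A_tX=\min_{p(t)=X}\Big\{p(0)\cdot Ap(0)+\int_0^t\sum_i\frac{m_i}{2}\big(\dot p_i^2+k_x\omega_i^2p_i^2\big)\,d\tau\Big\}.\tag{9}$$

The same formula with A′ and k_y gives A′ₜ, so A′ₜ ≥ Aₜ.

At t = 1 both matrices lie between c and C, whatever A and A′ are. The upper bound follows from a straight path starting at zero, and the lower bound from dropping the first term. A path ending at X with action at most C|X|² has ∫|p|²dτ ≥ c|X|². Inserting the primed minimiser into the unprimed problem therefore gives A′₁ − A₁ ≥ cη.

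The attraction is itself a positive mixture of Gaussians:

$$-w(d)=\frac{\alpha}{\sqrt\pi}\int_0^\infty\lambda^{-1/2}e^{-\lambda a^2}e^{-\lambda d^2}d\lambda .$$

Multiplication by each one adds the same non-negative matrix to A and A′. Every term of the Dyson series for exp(−tH) thus preserves elongated functions.

Let E be the ground energy, and let uₜ = exp[−t(H−E)]u₀ for an isotropic Gaussian u₀, scaled so that uₜ → Ψ. The convergence holds in H². Separating the first Dyson term gives

$$u_t=e^{E}e^{-H_0}u_{t-1}+\text{an elongated function}.\tag{10}$$

Any pair of Gaussians in Γuₜ contributes to Z a positive multiple of

$$\int d^2q\;g(q)\,\frac{q_y^2-q_x^2}{q^2}\,e^{-\beta q_x^2-\beta' q_y^2},\qquad\beta\ge\beta'.$$

Exchanging qₓ and q_y shows that this is non-negative. If both Gaussians come from the first term of Eq. (10), then β and β′ lie in a fixed positive range and β − β′ ≥ cη. Their contribution is then at least cη times the product of their weights.

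The total weight of that first term is its value at the origin. This tends to e^E(e^{−H₀}Ψ)(0), which is bounded below for small η. Hence Z ≥ cη and σ(0) > 0.

*Spectrum of a large ring.* Set η = 0, ξᵢ = rᵢ − R and ζ = R(φₑ−φₕ). A state of total angular momentum L is e^{iLφₕ}/√(2πR) times a function of (ξₑ,ξₕ,ζ). We need L = 0 and L = 2.

Where all three coordinates are at most 2√R in magnitude, the energy form and the norm agree, up to factors 1+o(1) and additive terms o(1), with those of the straight wire

$$H_\infty=\sum_i\Big(-\frac{\partial_{\xi_i}^2}{2m_i}+\frac{m_i\omega_i^2\xi_i^2}{2}\Big)-\frac{\partial_\zeta^2}{2\mu}+w\big(\sqrt{\xi^2+\zeta^2}\big).\tag{11}$$

Here ξ = ξₑ − ξₕ and µ is the reduced mass. The continuum of H∞ starts at Σ = (ωₑ+ωₕ)/2. An attractive potential always binds in one dimension, so there is a simple ground state Φ with energy E∞ < Σ. It is positive, even in ζ and exponentially decaying. Choose Λ > 0 so that the rest of the spectrum lies above E∞ + Λ.

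Take a smooth partition j₁² + j₂² = 1, with j₁ supported in the region above and equal to one where all three coordinates are at most √R. The IMS localisation formula [21] states that

$$\langle u,Hu\rangle=\sum_k\langle j_ku,Hj_ku\rangle-\sum_{k,i}\frac{\||\nabla_i j_k|u\|^2}{2m_i}.$$

The last sum is O(1/R)‖u‖². On the support of j₂, either V ≥ cR or the carrier separation exceeds c√R, so w ≥ −o(1)(1+V). The same localisation applied to each carrier separately gives K + V ≥ Σ − o(1).

Define v_L = e^{iLφₕ}j₁Φ/√(2πR). Combining the two regions, every normalised u of angular momentum L obeys

$$\langle u,Hu\rangle\ge E_\infty+\Lambda-\Lambda|\langle v_L,u\rangle|^2-o(1).\tag{12}$$

Also ‖v_L‖ → 1 and ⟨v_L,Hv_L⟩ → E∞. The min-max principle now gives three facts:

- The lowest states Ψ₀ = Ψ and Ψ₂ approach v₀ and v₂ in L², for suitable phases. By Eq. (8) they also do so in H^{3/2}.
- Their energy difference δ tends to zero. It is positive because the ground state is simple.
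- All other L = 2 states lie at least Λ/2 above the ground state for large R.

*Response to stretching.* In the stretched coordinates, dH/dη at η = 0 is B plus its complex conjugate, where

$$B=\sum_i\frac{(\partial_{x_i}+i\partial_{y_i})^2}{2m_i}+\frac{(d_x+id_y)^2}{2}\frac{w'(d)}{d},\qquad\mathbf d=\mathbf r_e-\mathbf r_h.\tag{13}$$

This operator raises L by two, and ‖BΨ‖ ≤ C by Eq. (8). First-order perturbation theory gives

$$\partial_\eta\Psi=-\frac{2}{\delta}\,\mathrm{Re}\big[\langle\Psi_2,B\Psi\rangle\Psi_2\big]+O(1),\tag{14}$$

with the remainder bounded in H².

After one integration by parts, the matrix element is continuous in H¹, so we may replace the states by v₂ and v₀. We use ∂ₓ + i∂_y = e^{iφ}(∂ᵣ + i r⁻¹∂_φ). Mixed terms vanish because Φ is even in ζ, leaving

$$\langle\Psi_2,B\Psi\rangle\to-K_\xi+K_\zeta+\tfrac12\langle(\xi\partial_\xi-\zeta\partial_\zeta)w\rangle=-\langle V\rangle.\tag{15}$$

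The averages are in the state Φ, and K_ξ and K_ζ are its transverse and longitudinal kinetic energies. The last equality uses the virial identities 2K_ξ = 2⟨V⟩ + ⟨ξ∂_ξw⟩ and 2K_ζ = ⟨ζ∂_ζw⟩.

Put ρ_R = Γv₀. The η-derivative of T contributes only O(1) to σ, so Eqs. (8), (14) and (15) give

$$\sigma(R)=\frac{4\langle V\rangle}{\delta}\big[\langle\rho_R\cos2\varphi,T\rho_R\rangle+o(1)\big].\tag{16}$$

Let ℋₙ[f](q) = ∫f(r)Jₙ(qr) r dr. The identity J₂(z) = −J₀(z) + 2J₁(z)/z gives

$$\langle\rho_R\cos2\varphi,T\rho_R\rangle=-\pi\int g\,\mathcal H_0[\rho_R]^2\,q\,dq+2\pi\int\frac gq\,\mathcal H_0[\rho_R]\,\mathcal H_1[\rho_R/r]\,q\,dq.\tag{17}$$

The second term is O(1/R) by Plancherel's theorem, since g/q is bounded and ρ_R is supported near r = R.

For the first term, ρ_R is a cut-off copy of f(r−R)/√(2πR), where f(ξ) = Φ(ξ,ξ,0) is positive and integrable. The bound |J₀(z)| ≤ √(2/πz) shows that the range q < q₀ contributes at most Cq₀ to ∫ℋ₀[ρ_R]²q dq. The whole integral tends to ‖f‖²/2π > 0. For a fixed small q₀, at least half of it therefore lies where g ≥ g(q₀) > 0.

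Expression (17) is thus below a negative constant for large R. Since δ → 0⁺, Eq. (16) gives σ(R) → −∞, which completes the proof of Eq. (4).

**Appendix B: Fine-structure-splitting of the solvable dot.**

Put s = r² and P = (b+s)². Before normalisation,

$$\rho=\psi^2=Pe^{-s}e^{\eta s\cos2\varphi}=Pe^{-s}\sum_{k\in\mathbb Z}I_k(\eta s)\,e^{2ik\varphi},\tag{18}$$

where Iₖ are modified Bessel functions. We take g = q, since constant factors cancel in the comparison. With hₖ = ℋ₂ₖ[Pe⁻ˢIₖ(ηs)], the angular integral in Eq. (1) gives

$$Z=4\pi\sum_{k\ge0}\int_0^\infty h_kh_{k+1}\,q^2dq.\tag{19}$$

*The first two coefficients.* Set u = q²/4, and define linear maps on polynomials by 𝓛ₙ[sʲ] = j! Lⱼ⁽ⁿ⁾(u), where Lⱼ⁽ⁿ⁾ are Laguerre polynomials. The standard Hankel transform is

$$\mathcal H_n[s^{n/2+j}e^{-s}]=\tfrac12u^{n/2}e^{-u}\mathcal L_n[s^j].$$

Use I₀(z) = 1 + z²/4 + …, I₁(z) = z/2 + z³/16 + … and I₂(z) = z²/8 + …. Then Z = N(F₁η + F₃η³ + F₅η⁵ + …), with N = 2πΓ(5/2)/2^{5/2} > 0.4699π and

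$$F_1=\langle\mathcal L_0[P]\,\mathcal L_2[P]\rangle,$$

$$8F_3=\big\langle2\mathcal L_0[s^2P]\,\mathcal L_2[P]+\mathcal L_0[P]\,\mathcal L_2[s^2P]+u^2\mathcal L_2[P]\,\mathcal L_4[P]\big\rangle.\tag{20}$$

The brackets now denote an average with weight u^{3/2}e^{−2u}. Its moments are ⟨1⟩ = 1 and ⟨uᵏ⁺¹⟩ = (2k+5)⟨uᵏ⟩/4.

Substitute sʲ for the first P and sᵏ for the second, with j,k = 0,1,2. The two expressions in Eq. (20) become the matrices

$$\begin{pmatrix}1&\frac74&\frac{67}{16}\\[2pt]-\frac14&\frac3{16}&\frac{113}{64}\\[2pt]-\frac{13}{16}&-\frac{71}{64}&-\frac{231}{256}\end{pmatrix},\qquad\begin{pmatrix}\frac{19}4&\frac{267}{16}&\frac{4317}{64}\\[2pt]-\frac1{16}&\frac{489}{64}&\frac{14349}{256}\\[2pt]-\frac{507}{64}&-\frac{3591}{256}&\frac{12699}{1024}\end{pmatrix}.\tag{21}$$

Contracting both sides with (b², 2b, 1) gives Eq. (6) and

$$8F_3=\tfrac{19}{4}b^4+\tfrac{133}{4}b^3+\tfrac{2883}{32}b^2+\tfrac{5379}{64}b+\tfrac{12699}{1024}.\tag{22}$$

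Both polynomials increase for b > 0. Since F₁(0.310) < −0.0004 and F₁(0.311) > 0.004, the unique positive root b\* lies between these values, and F₃(b\*) < 6.04.

*The remainder.* Let b ≤ 0.35 and write ρ = Σηʲfⱼ, with fⱼ = Pe⁻ˢ(s cos2φ)ʲ/j!. Put cⱼ = (2j)!/(4ʲj!²). Direct integration gives

$$\|f_j\|^2=\frac\pi2c_j^2\,\mathbb E(b+S)^4\le\frac\pi2c_j^2(j+1.6)^4.\tag{23}$$

Here S has a gamma distribution of shape 2j+1 and rate 2. The inequality follows from Minkowski's inequality and 𝔼S⁴ ≤ (j+5/4)⁴.

The sequence cⱼ(j+1.6)² begins 2.56, 3.38, 4.86, and each later ratio of successive terms is below 1.4. It is therefore at most 2.56×1.4ʲ.

The function fₖ is e⁻ˢ times a polynomial of degree 2k+4 in x and y. It lies in the span of the eigenfunctions of −∇²+4r² with eigenvalue at most 4(2k+5). Hence ‖∇fₖ‖ ≤ 2√(2k+5)‖fₖ‖.

Now |⟨fⱼ,Tfₖ⟩| ≤ ‖fⱼ‖‖∇fₖ‖, and we may put the gradient on the smaller index. Summing over j + k = n, for odd n, gives

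$$|F_n|\le14\,(n+1)\sqrt{n+4}\;1.4^{\,n}.\tag{24}$$

This bound is below 1356 at n = 5 and grows by less than a factor of 3 from one odd n to the next. For η ≤ 0.05, all terms beyond the cubic one therefore sum to at most 1370Nη⁵ in magnitude.

*Comparison with the parabolic dot.* Normalised envelopes have ∫ρ = 1 in both dots, so their oscillator strengths are equal. The FSS is proportional to Z/(∫ρ)², which scales as the inverse cube of the lateral size.

For the cratered dot, ∫ρ ≥ π(b²+2b+2). Its mean-square radius at η = 0 is (b²+4b+6)/(b²+2b+2).

For the parabolic dot, ρ = e^{−Q} has unit mean-square radius at η = 0. Its Gaussian transform gives

$$\frac{Z}{(\int\rho)^2}=\frac{4N}{3\pi^2}(1-\eta^2)^{3/2}\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{-\cos2\theta}{(1+\eta\cos2\theta)^{3/2}}\ge\frac{N\eta}{\pi^2}(1-\eta^2)^{3/2},\tag{25}$$

because the power series of the angular integral starts with 3η/4 and has no negative coefficients. Rescaling the parabolic dot to the same radius, we obtain

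$$\frac{\mathrm{FSS}_{\rm crater}}{\mathrm{FSS}_{\rm parabolic}}\le\kappa(b)\,\frac{|F_1|+F_3\eta^2+1370\eta^4}{(1-\eta^2)^{3/2}},\qquad\kappa(b)=\frac{(b^2+4b+6)^{3/2}}{(b^2+2b+2)^{7/2}}.\tag{26}$$

The factor κ decreases on 0 < b ≤ 0.35. At b\* we have κ < 0.602, which proves Eq. (7). For 0.28 ≤ b ≤ 0.34 we have κ < 0.648, |F₁| < 0.153 and F₃ < 6.6. Setting η = 9/191 gives Table 1. The relative slope quoted in the main text is κ(b)F₁(b).
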